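\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\newcommand{\fr}{\mathfrak}
\newcommand{\bb}{\mathbb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Einstein metrics on $V_2\bb C^{n+2}$ and $V_3\bb R^{n+3}$]{Classification of invariant Einstein metrics on the Stiefel manifolds $V_2\bb C^{n+2}$ and $V_3\bb R^{n+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all invariant Einstein metrics on the complex Stiefel manifolds $V_2\bb C^{n+2}=\SU(n+2)/\SU(n)$, $n\ge2$, and on the real Stiefel manifolds $V_3\bb R^{n+3}=\SO(n+3)/\SO(n)$, $n\ge4$. No additional symmetry is assumed. For $n\ge3$ the space $V_2\bb C^{n+2}$ carries exactly two such metrics, as conjectured by Arvanitoyeorgos, Sakane and Statha. The conjecture fails for $V_2\bb C^4$, which carries exactly four. The spaces $V_3\bb R^{n+3}$ carry exactly two. The main tool is a theorem by which the fiber metric inherits symmetries from the horizontal metric. It also shows that a left-invariant Einstein metric on $\SU(3)$ is bi-invariant if it is preserved by a circle not conjugate to $\SO(2)$.
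\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric whose Ricci tensor is a constant multiple of the metric (see \cite{Be}). On a compact homogeneous space $G/H$ the invariant Einstein metrics are the solutions of an algebraic system, and variational methods often show that solutions exist (\cite{WZ}, \cite{BWZ}). It is much harder to find all of them. Most complete lists concern spaces whose isotropy representation has few summands, which are pairwise inequivalent. A survey is given in \cite{A}.

This paper is about Stiefel manifolds. Their isotropy representations contain equivalent summands, so an invariant metric need not be diagonal in any given decomposition.

Invariant Einstein metrics on Stiefel manifolds were constructed by A.~Sagle \cite{S} and G.~Jensen \cite{J}. Those of \cite{J} are also invariant under the structure group of the fibration over the Grassmannian, and we call them \emph{Jensen's metrics}. Many more were found by imposing a large symmetry group and solving the resulting system, for example in \cite{ADN}, \cite{ASS1} and \cite{ASS2}. This method cannot show that a list is complete. To our knowledge, complete lists were known only for the spheres \cite{Z}, for $V_2\bb R^N$ (\cite{BH}, \cite{Ke}, and \cite{ADF} for $N=4$), and for $V_3\bb R^4=\SO(4)$. The last case follows from the recent classification on $S^3\times S^3$ by S.~Gu and W.~Qi \cite{GQ}.

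In \cite{ASS2}, A.~Arvanitoyeorgos, Y.~Sakane and M.~Statha found only Jensen's two metrics among the Einstein metrics on $V_2\bb C^4$ that are invariant under a maximal torus of the structure group. They conjectured that these are the only invariant Einstein metrics on every $V_2\bb C^{n+2}$. We settle this conjecture for all $n\ge2$, and we solve the corresponding problem for real $3$-frames.

We proceed as follows. An invariant metric consists of a fiber metric $Y$ and a horizontal metric $P$. As in \cite{Ke}, we use the normalizer of $H$ to put $P$ in normal form. In this form $P$ always has some symmetry. We prove that the Einstein equation forces $Y$ to have the same symmetry (Proposition \ref{sym}). For the fiber $\U(2)$ this rests on a sum of squares formula for a second variation of the scalar curvature. A symmetry theorem is also the first step in \cite{GQ}, where it is proved by other means. The equations that remain are solved by elementary arguments, without Gr\"obner bases.

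In the following statements, metrics are counted up to isometry and scaling.

\begin{theorem}\label{TA}
For $n\ge3$ the Stiefel manifold $V_2\bb C^{n+2}$ admits exactly two $\SU(n+2)$-invariant Einstein metrics. They are Jensen's metrics.
\end{theorem}

\begin{theorem}\label{TB}
The Stiefel manifold $V_2\bb C^4\cong S^5\times S^7$ admits exactly four $\SU(4)$-invariant Einstein metrics. They are Jensen's two metrics, the Einstein product of round spheres, and the metric $g_*$ of Subsection \ref{four}.
\end{theorem}

The product metric is classical. We have not found $g_*$ in the literature.

\begin{theorem}\label{TC}
For $n\ge4$ the Stiefel manifold $V_3\bb R^{n+3}$ admits exactly two $\SO(n+3)$-invariant Einstein metrics. They are Jensen's metrics.
\end{theorem}

The proof of Theorem \ref{TA} also gives a result for $V_2\bb C^3=\SU(3)$.

\begin{theorem}\label{TD}
Let $T\subset\SU(3)$ be a circle which is not conjugate to $\SO(2)$. Then every left-invariant and $\Ad(T)$-invariant Einstein metric on $\SU(3)$ is bi-invariant.
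\end{theorem}

The exception is necessary, since $\SU(3)$ has an $\Ad(\SO(3))$-invariant Einstein metric that is not bi-invariant \cite{J}. Metrics invariant under a maximal torus were treated in \cite{ASS2}, and metrics with a circle symmetry were explored by computer in \cite{Co}.

\section{The scalar curvature of Stiefel manifolds}

Let $G/H$ be $\SU(n+2)/\SU(n)$ or $\SO(n+3)/\SO(n)$. In the first case put $Q(\xi,\eta)=-\tr\xi\eta$ and $\nu=n+2$. In the second put $Q(\xi,\eta)=-\frac12\tr\xi\eta$ and $\nu=n+1$. The Killing form of $\fr g$ is then $-2\nu Q$. We use $Q$ to identify symmetric forms with symmetric endomorphisms.

There is a $Q$-orthogonal decomposition $\fr g=\fr h\oplus\fr k\oplus\fr m$. Here $\fr m$ is the off-diagonal block, of size $2\times n$ or $3\times n$, and
$$
\fr k=\{\diag(Z,-\tfrac1n(\tr Z)I_n):Z\in\fr u(2)\}\qquad\text{or}\qquad \fr k=\fr{so}(3).
$$
We have $[\fr k,\fr h]=0$, $[\fr k,\fr m]\subset\fr m$ and $[\fr m,\fr m]\subset\fr h\oplus\fr k$. The connected group $K$ with Lie algebra $\fr k$ acts on the invariant metrics, and metrics in one orbit are isometric.

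For $n\ge2$ the group $H$ fixes no nonzero vector of $\fr m$. So every invariant metric $g$ is given by $X=Y\oplus P$, where $Y$ is any positive definite endomorphism of $\fr k$, and $P$ is a positive definite endomorphism of $\fr m$ commuting with $H$.

We use the following standard facts (\cite[Chapters 4 and 7]{Be}, \cite{WZ}). If $\{e_i\}$ is a $g$-orthonormal basis of $\fr p=\fr k\oplus\fr m$, then
\begin{equation}\label{scal}
\Scal=\nu\tr X^{-1}-\tfrac14\sum_{i,j}g([e_i,e_j]_{\fr p},[e_i,e_j]_{\fr p}).
\end{equation}
The metric satisfies $\Ric=\frac\lambda2g$ if and only if it is a critical point of
$$
L=\Scal+\tfrac\lambda2\log\det X,
$$
and in this case $\lambda>0$.

For $\xi\in\fr k$ let $J_\xi=\ad\xi|_{\fr m}$. We define symmetric forms $B$ and $D$ on $\fr k$, depending on $P$, by
$$
B(\xi,\xi)=\tfrac14\tr(J_\xi^tP^{-1}J_\xi P^{-1}),\qquad
D(\xi,\xi)=\tfrac12\tr(J_\xi^tPJ_\xi P^{-1}-J_\xi^tJ_\xi).
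$$

\begin{lemma}\label{split}
Let $S(Y)$ be the scalar curvature of the left-invariant metric $Y$ on $K$. Then
$$
\Scal=S(Y)+\nu\tr P^{-1}-\tr(YB)-\tr(Y^{-1}D).
$$
The form $D$ is positive semidefinite. An element of $K$ that preserves $P$ also preserves $B$ and $D$.
\end{lemma}

\begin{proof}
Apply (\ref{scal}) to a basis of eigenvectors of $X$. The pairs in $\fr m\times\fr m$ give $-\tr(YB)$. The sum of $\tr J_\xi^tJ_\xi$ and minus the Killing form of $\fr k$ at $(\xi,\xi)$ is $2\nu Q(\xi,\xi)$. Hence $\nu\tr Y^{-1}$, the mixed pairs and the pairs in $\fr k\times\fr k$ add up to $S(Y)-\tr(Y^{-1}D)$.

If $f_{ij}$ are the entries of $J_\xi$ in a $Q$-orthonormal eigenbasis of $P$, with eigenvalues $p_i$, then $D(\xi,\xi)=\frac14\sum f_{ij}^2(p_i-p_j)^2/(p_ip_j)\ge0$. The last statement is clear from the definitions.
\end{proof}

For a positive definite $3\times3$ matrix $A$ we put
$$
S_3(A)=2\tr A^{-1}-\frac{\tr A^2}{\det A}.
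$$
If $\fr k=\fr{so}(3)$, then $S(Y)=\frac12S_3(Y)$. If $\fr k\cong\fr u(2)$, we use the $Q$-orthonormal basis $E_1,E_2,E_3,E_0$, where $E_a=i\sigma_a/\sqrt2$ for the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, and $E_0$ is central. Then the formula (\ref{scal}) for the group $K$ gives
\begin{equation}\label{SU2}
S(Y)=S_3(A)-y\,\frac{b^tAb}{\det A}\qquad\text{for}\quad
Y=\begin{pmatrix}A+y\,bb^t&yb\\ yb^t&y\end{pmatrix}.
\end{equation}

Let $A=\diag(x_1,x_2,x_3)$, let $d=\det A$, and let $(i,j,k)$ denote a cyclic permutation of $(1,2,3)$. The gradient of $S_3$ at $A$ is $\diag(\phi_1,\phi_2,\phi_3)$, where
\begin{equation}\label{phi}
d\,\phi_i=-x_i+\frac{(x_j-x_k)^2}{x_i},\qquad
d\,(\phi_i-\phi_j)=-(x_i-x_j)\frac{(x_i+x_j-x_k)^2}{x_ix_j}.
\end{equation}

\section{Symmetries of the fiber metric}

By Lemma \ref{split}, the fiber part $Y$ of an Einstein metric is a critical point of
$$
\Phi(Y)=S(Y)+\tfrac\lambda2\log\det Y-\tr(YB)-\tr(Y^{-1}D).
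$$
As a function on the cone of positive definite matrices, $\Phi-S$ has negative definite Hessian, because $\lambda>0$ and $D\ge0$. The function $S$ is not concave. We show that it is concave in the directions that matter.

\begin{prop}\label{sym}
Let $\lambda>0$ and $D\ge0$, and let $Y$ be a critical point of $\Phi$.
\begin{itemize}
\item[(1)] If $\fr k=\fr{so}(3)$, then every $O\in\Ad(K)$ that commutes with $B$ and $D$ commutes with $Y$.
\item[(2)] If $\fr k\cong\fr u(2)$, then every $\Omega\in\ad\fr k$ that commutes with $B$ and $D$ commutes with $Y$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The matrix $Y_1=OYO^{-1}$ is also a critical point. If $v_1,v_2,v_3$ is an orthonormal eigenbasis of $Y$, then by (\ref{phi})
$$
\langle\nabla S_3(Y)-\nabla S_3(Y_1),Y-Y_1\rangle=\sum_{a,b}\langle v_a,Ov_b\rangle^2(\phi_a-\phi_b)(x_a-x_b)\le0 .
$$
The corresponding expression for $\Phi-S$ is negative unless $Y=Y_1$, and the one for $\Phi$ vanishes. So $Y=Y_1$.

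(2) Primes will denote derivatives at $t=0$ along the orbit $e^{t\Omega}Ye^{-t\Omega}$. The function $\Phi$ is constant on this orbit and $Y$ is critical, so $\Hess\Phi(Y',Y')=0$. To conclude that $Y'=0$ it suffices to prove that
\begin{equation}\label{claim}
\Hess S(Y',Y')\le0 .
\end{equation}

By rescaling $E_0$ we may assume that $y=1$ in (\ref{SU2}). We may also assume that $A=\diag(x_1,x_2,x_3)$. We have $A'=[\Omega,A]$ and $b'=\Omega b$, so $b^tb'=0$. The line $Y+tY'$ has the coordinates $(A+tA'-t^2b'b'^t,\ b+tb')$. Its acceleration differs from that of the orbit by $-(A''+2b'b'^t,\ b'')$, and $S$ is constant on the orbit. With $\mu=b^tAb$ we obtain
$$
-d\,\Hess S(Y',Y')=\langle d\,\nabla S_3+\mu A^{-1},\,A''+2b'b'^t\rangle-b^tA''b-2b^tAb''.
$$
Since $\mu''=0$, the last two terms equal $4b'^tA'b+2b'^tAb'$.

The matrix $A'$ has zero diagonal and entries $a_k=A'_{ij}=\Omega_{ij}(x_j-x_i)$. For every diagonal matrix $\psi$ we have
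$$
\langle\psi,A''\rangle=-2\sum_{i<j}\Omega_{ij}^2(x_i-x_j)(\psi_i-\psi_j).
$$
Put $s_k=x_i+x_j-x_k$. By (\ref{phi}), the number $-\frac d2\Hess S(Y',Y')$ equals the cyclic sum
$$
\sum\Big(a_k^2\,\frac{s_k^2+\mu}{x_ix_j}+b_k'^2\,\frac{(x_i-x_j)^2+\mu}{x_k}+2a_k(b_ib_j'+b_jb_i')\Big).
$$
Let $\alpha_k=a_k/\sqrt{x_ix_j}$, $\xi_k=b_k\sqrt{x_k}$ and $\eta_k=b_k'/\sqrt{x_k}$. Then $\mu=|\xi|^2$ and $\langle\xi,\eta\rangle=0$. The mixed terms become $2\sum\alpha_k(x_j\xi_i\eta_j+x_i\xi_j\eta_i)$. In them we substitute $x_j=s_k+(x_k-x_i)$ and $x_i=s_k+(x_k-x_j)$. We also use
$$
|\alpha|^2|\xi|^2=|\alpha\times\xi|^2+\langle\alpha,\xi\rangle^2,\qquad
|\xi|^2|\eta|^2=\sum(\xi_i\eta_j+\xi_j\eta_i)^2+2\sum\xi_k^2\eta_k^2 .
$$
The sum then takes the form
$$
\sum(\alpha_ks_k+\xi_i\eta_j+\xi_j\eta_i)^2+\sum\big((x_k-x_i)\eta_j+\alpha_k\xi_i-\alpha_i\xi_k\big)^2+\langle\alpha,\xi\rangle^2+2\sum\xi_k^2\eta_k^2 .
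$$
This proves (\ref{claim}).
\end{proof}

\section{The Einstein equations on $V_2\bb C^{n+2}$}

Let $N=n+2$. We allow $n=1$, and in this case we consider only the metrics which are invariant under the center of $K$. These also have the form $Y\oplus P$.

\subsection{A normal form for the horizontal metric}

We identify $\fr m$ with $\bb C^2\otimes\bb C^n$. Then $J_{E_a}=i\sigma_a/\sqrt2$ and $J_{E_0}=i\kappa/\sqrt2$, where $\kappa^2=N/n$.

For $n\ne2$ the endomorphism $P$ is a Hermitian $2\times2$ matrix, so it lies in the span of $1,\sigma_1,\sigma_2,\sigma_3$. For $n=2$ it is a quaternionic Hermitian $2\times 2$ matrix. It then lies in the span of $1$ and the five anticommuting involutions $\sigma_1,\sigma_2,\sigma_3,\iota,i\iota$. Here $\iota$ is the complex conjugation of $\bb C^2\otimes\bb C^2$ that commutes with $\SU(2)\times\SU(2)$.

The group $\SU(2)\subset K$ rotates the $\sigma_a$, and the center of $K$ rotates the plane of $\iota$ and $i\iota$. So we may assume that
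$$
P^{-1}=w(\cosh\theta+\Gamma\sinh\theta),\qquad \Gamma=\sigma_3\cos\varphi+\iota\sin\varphi ,
$$
where $w>0$, $\theta\ge0$ and $0\le\varphi\le\pi/2$, with $\varphi=0$ if $n\ne2$. We set
$$
\beta=\tfrac n2w^2,\qquad q=1+2\sinh^2\theta\cos^2\varphi,\qquad r=1+2\sinh^2\theta\sin^2\varphi .
$$
Thus $q,r\ge1$ and $q+r=2\cosh^2\theta$, and $r=1$ if $n\ne2$.

\begin{lemma}\label{BD}
In the basis $E_1,E_2,E_3,E_0$ we have
$$
B=\beta\begin{pmatrix}r&&&\\&r&&\\&&q+r-1&\kappa\chi\\&&\kappa\chi&\kappa^2q\end{pmatrix},\qquad
D=n\diag\big(q-1,\,q-1,\,0,\,\kappa^2(r-1)\big),
$$
where $\chi=\sinh2\theta\cos\varphi$, so that $\chi^2=(q-1)(q+r)$.
\end{lemma}

\begin{proof}
Let $\tau=\frac1{4n}\tr$ be the normalized real trace on $\fr m$. Each of the operators $J=i\sigma_1$, $i\sigma_2$, $i\sigma_3$, $i$ commutes or anticommutes with $\sigma_3$ and with $\iota$. Hence $\varepsilon=\tau(J^t\Gamma J\Gamma)$ equals $-\cos2\varphi$, $-\cos2\varphi$, $1$, $\cos2\varphi$, respectively. The diagonal entries of $B$ and $D$ are $\beta(\cosh^2\theta+\varepsilon\sinh^2\theta)$ and $n(1-\varepsilon)\sinh^2\theta$, with an extra factor $\kappa^2$ for $E_0$.

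Since $J_{E_3}$ commutes with $P$, the only possible off-diagonal entries are those at $(E_3,E_0)$. They come from the terms linear in $\Gamma$, and $\tau(\sigma_3\Gamma)=\cos\varphi$. The two such terms add up in $B$ and cancel in $D$.
\end{proof}

\subsection{The reduced system}

Suppose that the metric is Einstein. By Proposition \ref{sym}, $Y$ commutes with $\ad E_3$. So $Y=\diag(u^{-1},u^{-1},Y_0)$, where $Y_0$ is a metric on the plane of $E_3$ and $E_0$. For such $Y$, formula (\ref{SU2}) gives $S(Y)=4u-u^2Y(E_3,E_3)$.

The terms of $L$ that contain $Y_0$ are
$$
-\tr(Y_0B_0)-\tr(Y_0^{-1}D_0)+\tfrac\lambda2\log\det Y_0 .
$$
Here $D_0$ is the lower block of $D$, and $B_0$ is the sum of the lower block of $B$ and $\diag(u^2,0)$. We have $\det B_0=\kappa^2\beta(qu^2+\beta r)$, and the eigenvalues of $B_0D_0$ are $0$ and
$$
\delta=n\kappa^4\beta q(r-1).
$$
For $Z=B_0^{1/2}Y_0B_0^{1/2}$ the critical point equation is $Z^2-\frac\lambda2Z=B_0^{1/2}D_0B_0^{1/2}$. It has a unique positive definite solution. The eigenvalues of this solution are $\lambda/2$ and the positive root $z$ of $z^2-\frac\lambda2z=\delta$. After substitution, $L$ becomes, up to a constant,
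\begin{multline*}
F=4Nnw\sqrt{\tfrac{q+r}2}-(2n+1)\lambda\log w+(4+2n-2nq)u-\frac{2\beta r}u-\lambda\log u\\
-\frac\lambda2\log(qu^2+\beta r)-z-\frac\delta z+\frac\lambda2\log z .
\end{multline*}
The equation for $z$ is $\partial F/\partial z=0$, so we may regard $z$ as an independent variable.

We scale the metric so that $u=1$, and we put
$$
\gamma=\beta r,\qquad e=\frac\lambda{q+\gamma},\qquad R=\frac{Nnw}{\cosh\theta}.
$$
Then
\begin{equation}\label{R}
(q+r)R^2=4N^2n\beta .
\end{equation}

\begin{prop}\label{system}
Up to scaling and the action of $K$, the invariant Einstein metrics correspond to the solutions of
\begin{align}
&(2-e)(2+\gamma)=2(n+e)(q-1),\label{eu}\\
&2(q+r)R=(4+e)\gamma+(2n+1)\lambda+2\delta/z,\label{ew}\\
&z-\delta/z=\lambda/2,\label{ez}\\
&R=2n+\tfrac e2+\tfrac\delta{qz}\qquad\text{if }q>1,\label{eq}\\
&R=\beta\big(2+\tfrac e2\big)+\tfrac\delta{(r-1)z}\qquad\text{if }r>1,\label{er}
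\end{align}
with $\beta,\lambda,z>0$ and $q,r\ge1$, where $r=1$ if $n\neq2$.
\end{prop}

\begin{proof}
These equations say that the derivatives of $F$ with respect to $u,w,z,q,r$ vanish, so they are necessary. Conversely, $q-1$ and $r-1$ are nonnegative smooth functions of $P$, so their differentials vanish where they vanish. Hence a solution is critical among all metrics invariant under the circle generated by $E_3$. By the principle of symmetric criticality \cite{Pa} it is Einstein.
\end{proof}

To distinguish metrics we use $\lambda^{4n+4}\det X$, which is invariant under isometries and scaling. Since $\det Y_0=ez/(2\kappa^2\beta)$, it is a constant multiple of
$$
I=\lambda^{4n+4}\,e\,z\,\beta^{-2n-1}.
$$

\section{Invariant Einstein metrics on $V_2\bb C^{n+2}$ and $\SU(3)$}

\subsection{The Stiefel manifolds $V_2\bb C^{n+2}$, $n\ge3$}

Theorem \ref{TA} follows from the next proposition.

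\begin{prop}\label{rone}
Let $n\ge1$. The Einstein metrics with $r=1$ are the multiples of
\begin{equation}\label{jensen}
Q|_{\fr m}+w\,Q|_{\fr{su}(2)}+\frac{2+nw^2}{Nw}\,Q|_{\bb RE_0},\qquad w=1\pm\sqrt{\frac{n^2-1}{n(n+2)}} .
\end{equation}
For $n\ge2$ these two metrics are not homothetic.
\end{prop}

\begin{proof}
We have $\delta=0$ and $\gamma=\beta$. Suppose first that $h=q-1>0$. Then $e<2$ by (\ref{eu}), and $R=2n+e/2$ by (\ref{eq}). So (\ref{ew}) and (\ref{eu}) read
$$
4n(q+1)-4\gamma=e\big(2nq-1+(2n+2)\gamma\big),\qquad 4+2n-2nq+2\gamma=e(2q+\gamma).
$$
Adding twice the second equation to the first, we obtain $e\big(2N(q+\gamma)-1\big)=8(n+1)$. Therefore
$$
q+\gamma=2-\frac3{2N}+\frac{2(n+1)}N\cdot\frac{2-e}e\ge\frac32+\frac43\cdot\frac{2-e}e .
$$
On the other hand $R^2<(2n+1)^2\le nN^2$, so (\ref{R}) gives $\gamma<(2+h)/4$. These two estimates give $h>16(2-e)/(15e)$. But (\ref{eu}) gives $8(1+e)h<(2-e)(10+h)$, that is, $h<10(2-e)/(6+9e)$. The two bounds for $h$ force $e>16$, a contradiction.

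Hence $q=1$. Then $e=2$ and $\lambda=2(1+\beta)$, and (\ref{ew}) becomes
\begin{equation}\label{quad}
Nnw^2-2Nnw+2n+1=0 .
\end{equation}
Together with $Y_0=\frac\lambda2B_0^{-1}$ this gives (\ref{jensen}).

At the roots of (\ref{quad}), the number $I$ is a constant multiple of $s(w)^{4n+5}$, where
$$
s(w)=\big(4Nnw+3-\tfrac32nw^2\big)\,w^{-(4n+2)/(4n+5)} .
$$
These roots are exactly the critical points of $s$. By Rolle's theorem the two values of $I$ are different when $n\ge2$.
\end{proof}

\subsection{The case of $\SU(3)$}

\begin{proof}[Proof of Theorem \ref{TD}]
We may assume that $T$ is diagonal. Its weights on the three root spaces can be chosen with sum zero. If two of them are equal, then $T$ is conjugate to $\SO(2)$, which is excluded. If one of them is zero, then $T$ is conjugate to the center of $K$. Otherwise the weights are nonzero and have distinct absolute values. Then the metric is invariant under the whole diagonal torus, which contains the center of $K$.

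So Proposition \ref{rone} applies with $n=1$. It gives $w=1$, and the metric is a multiple of $Q$.
\end{proof}

\subsection{The Stiefel manifold $V_2\bb C^4\cong\SU(4)/\SU(2)$}\label{four}

Let $n=2$. By Proposition \ref{rone} it remains to consider $r>1$, that is, $\gamma>\beta$. Here $\delta=8q(\gamma-\beta)$. Put
$$
m=8q/z,\qquad M=2+\tfrac e2+m .
$$
Then (\ref{er}) says that $R=\beta M$. Equations (\ref{ez}), (\ref{ew}) and (\ref{R}) become
\begin{equation}\label{CDE}
\frac{8q}m=(\gamma-\beta)m+\frac\lambda2,\qquad \beta(qM+m)=\frac{5\lambda}2,\qquad M^2(q\beta+\gamma)=128 .
\end{equation}

\medskip\noindent\textbf{Case $q=1$.}
Here $e=2$, $\lambda=2(1+\gamma)$ and $M=m+3$. The first two equations of (\ref{CDE}) give
$$
\beta=\frac{5(m^2+8)}{m(2m^2+3)},\qquad \gamma-\beta=\frac{-2m^2+13m-16}{m(2m^2+3)} .
$$
The third one becomes
$$
8m^4-195m^3+214m^2+117m+576=0 .
$$
This polynomial is positive at $2$ and negative at $3$ and $5$. By Descartes' rule it has exactly two positive roots, one in $(2,3)$ and one in $(5,\infty)$. Only the first satisfies $\gamma>\beta$, and it lies in $(2.186,\,2.1861)$.

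So there is exactly one Einstein metric $g_*$ in this case. If $\fr m_\pm$ are the eigenspaces of $\iota$, it is given approximately by
$$
g_*\approx 0.5647\,Q|_{\fr m_+}+0.7609\,Q|_{\fr m_-}+Q|_{\fr{su}(2)}+0.7862\,Q|_{\bb RE_0}.
$$

\medskip\noindent\textbf{Case $q>1$.}
Put $k=\gamma m/q$. We multiply (\ref{eq}) by $q$ and use the second equation of (\ref{CDE}). This gives $2\gamma m=e(4q+5\gamma)-8q$. Together with (\ref{eu}) we obtain
\begin{equation}\label{eandq}
e=\frac{2m(k+4)}{4m+5k},\qquad \frac8q=8-\frac{2k(2m+k)(5-m)}{m(4m+5k)} .
\end{equation}
In particular $0<m<5$.

Let $\Pi=(m+2)(k+4)$. The first two equations of (\ref{CDE}) give $\beta qM=2\lambda-\gamma m+8q/m$. Since $\lambda=eq(m+k)/m$, the third one becomes
$$
128=M\Big(2\lambda+\gamma\big(2+\tfrac e2\big)+\frac{8q}m\Big)=\frac{qM\,\Pi}m .
$$
By (\ref{eandq}) this is equivalent to $f(m,k)=0$, where
$$
f(m,k)=(3m^2-5m+90)k^2+(2m^3-10m^2-104m+40)k+8m(m^2-27m+6).
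$$
Elimination of $\beta$ from the first two equations of (\ref{CDE}) gives
$$
km-8=\frac{e(m+k)(4m-qM)}{2(qM+m)} .
$$
With $qM=128m/\Pi$ this reads
\begin{equation}\label{E2}
(km-8)\cdot\frac{4m+5k}{4(m+k)}\cdot\frac{\Pi+128}{m(k+4)}=\Pi-32 .
\end{equation}

We claim that $(m,k)=(2,4)$. The function $f$ is convex in $k$, and
$$
f(m,4)=16(m-2)(m^2-11m-50),\qquad \partial_kf(m,4)=2m^3+14m^2-144m+760>0 .
$$
Hence $m<2$ implies $k<4$. For $2\le m<5$ we have $f(m,0)<0$, and
$$
f(m,20)>85\cdot400-770\cdot20-5400>0 .
$$
So $m=2$ implies $k=4$, and $m>2$ implies $4<k<20$.

Suppose that $m\neq2$. Then $a=m-2$ and $b=k-4$ have the same sign, and
$$
\frac{km-8}{\Pi-32}=\frac{4a+2b+ab}{8a+4b+ab} .
$$
If $a,b>0$, this quotient exceeds $1/2$, and $(\Pi+128)/(m(k+4))>2$. If $a,b<0$, then $ab<2|a|+|b|$. So the quotient exceeds $1/3$, and $(\Pi+128)/(m(k+4))>10$. Since $4m+5k>4(m+k)$, both possibilities contradict (\ref{E2}). This proves the claim, and we find
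$$
e=\tfrac87,\quad q=\tfrac74,\quad\gamma=\tfrac72,\quad\beta=\tfrac32,\quad\lambda=6,\quad z=7 .
$$

This solution is the product metric. Indeed, $\Sp(2)$ is transitive on $S^7$. So $\SU(4)$ is transitive on
$$
S^5\times S^7=\SU(4)/\Sp(2)\times\SU(4)/\SU(3),
$$
with isotropy group $\SU(2)$. Up to the action of $K$, a product of round metrics has $P=c_1(1+\iota)+c_2(1+\sigma_3)$ with $c_1,c_2>0$. Thus the Einstein product metric has $q>1$ and $r>1$.

\begin{proof}[Proof of Theorem \ref{TB}]
We have shown that there are exactly four solutions. For Jensen's two metrics, for $g_*$ and for the product metric, the values of $\log I=\log(\lambda^{12}ez\beta^{-5})$ to three decimals are
$$
20.308,\qquad 20.885,\qquad 20.881,\qquad 21.553 .
$$
So no two of these metrics are homothetic.
\end{proof}

\section{Invariant Einstein metrics on $V_3\bb R^{n+3}$}

\subsection{The Einstein equations}

Let $n\ge4$. Then $P$ is a real symmetric $3\times3$ matrix acting on $\fr m=\bb R^3\otimes\bb R^n$. By the action of $K$ we may assume that $P=\diag(p_1,p_2,p_3)$ with $p_1\ge p_2\ge p_3$.

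Suppose that the metric is Einstein, and scale it so that $\lambda=1$. The diagonal matrices of $\SO(3)$ preserve $P$. By Proposition \ref{sym} they preserve $Y$, so $Y$ is diagonal in the standard basis of $\fr{so}(3)$. Let $x_{ij}=x_{ji}$ be its entries. By Lemma \ref{split}, on such metrics
$$
2L=\sum_i\Big(\frac{2n(n+1)}{p_i}+n\log p_i\Big)+S_3(Y)+\sum_{i<j}\Big(\log x_{ij}-n\,\frac{x_{ij}^2+(p_i-p_j)^2}{x_{ij}p_ip_j}\Big).
$$
For $\{i,j,k\}=\{1,2,3\}$ we put
\begin{gather*}
\rho_{ij}=\frac{x_{ij}^2-(x_{ik}-x_{jk})^2}{x_{12}x_{13}x_{23}},\qquad c_{ij}=1-\rho_{ij},\\
y_{ij}=\frac{p_i-p_j}{x_{ij}},\qquad m_i=1+\frac{c_{ij}+c_{ik}}n .
\end{gather*}
Differentiation with respect to $x_{ij}$ gives
\begin{equation}\label{F}
c_{ij}=\frac{n\,x_{ij}(1-y_{ij}^2)}{p_ip_j},\qquad\text{hence}\qquad c_{ij}y_{ij}=n(1-y_{ij}^2)\Big(\frac1{p_j}-\frac1{p_i}\Big).
\end{equation}
Differentiation with respect to $p_i$, combined with (\ref{F}), gives
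\begin{equation}\label{H}
m_ip_i=2(n+1)+2(y_{ij}+y_{ik}).
\end{equation}

\subsection{The horizontal metric is scalar}

\begin{prop}\label{scalar}
For $n\ge4$, every positive solution of {\rm(\ref{F})} and {\rm(\ref{H})} satisfies $p_1=p_2=p_3$.
\end{prop}

\begin{proof}
Suppose that $\Delta=p_1-p_3>0$. Note that $y_{ij}\ge0$ for $i<j$, and that
\begin{equation}\label{diff}
m_1p_1-m_3p_3=2y_{12}+4y_{13}+2y_{23}.
\end{equation}

\smallskip\noindent
\emph{Step 1. The numbers $x_{ij}$ satisfy the strict triangle inequalities.}

Suppose that $x_{jk}\ge x_{ij}+x_{ik}$. Then $c_{ij},c_{ik}\ge1$ and $c_{jk}<1$. By the Cauchy--Schwarz inequality,
$$
x_{jk}(1-y_{jk}^2)\ge x_{ij}(1-y_{ij}^2)+x_{ik}(1-y_{ik}^2).
$$
So (\ref{F}) gives
\begin{equation}\label{tri}
1>c_{jk}\ge p_i\Big(\frac{c_{ij}}{p_k}+\frac{c_{ik}}{p_j}\Big)>0 .
\end{equation}
In particular $i=3$. Let $\sigma=c_{13}+c_{23}\ge2$ and $s=y_{13}+y_{23}<2$. The product
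$$
x_{12}x_{13}x_{23}(2\rho_{12}+\rho_{13}+\rho_{23})=2x_{12}(x_{13}+x_{23})-2(x_{13}-x_{23})^2
$$
is positive, and $\rho_{12}<1$. Hence $\sigma<4$. By (\ref{H}),
$$
\frac n{p_3}=\frac{n+\sigma}{2(n+1-s)}<\frac{n+4}{2(n-1)}\le\frac43 .
$$
So (\ref{F}) gives $y/(1-y^2)<4/3$ for $y=y_{13}$ and for $y=y_{23}$. Therefore $s<1.4$.

On the other hand, (\ref{tri}) and the Cauchy--Schwarz inequality give
$$
p_1+p_2>(\sigma+2)p_3\ge\frac{8n(n+1-s)}{n+2},
$$
while (\ref{H}) gives $(1+\frac1n)(p_1+p_2)<4(n+1)+2s$. It follows that $s>2n(n+1)/(5n+6)>1.5$, a contradiction.

\smallskip
Let $x_{\max}$ and $x_{\min}$ be the longest and the shortest side of the triangle. We have
$$
\rho_{ij}-\rho_{ik}=\frac{2(x_{ij}-x_{ik})(x_{ij}+x_{ik}-x_{jk})}{x_{12}x_{13}x_{23}} .
$$
So the $\rho_{ij}$ are ordered in the same way as the $x_{ij}$. The triangle inequalities also give
\begin{equation}\label{rho}
0<\rho_{\min}\le\frac1{x_{\max}},\qquad \rho_{\max}<\frac4{x_{\max}},\qquad\rho_{\max}<\frac2{x_{\min}} .
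\end{equation}

\smallskip\noindent
\emph{Step 2. We have $m_1x_{\max}\ge5$, and hence $x_{\max}>10/3$.}

The left side of (\ref{diff}) equals $m_1\Delta+(c_{12}-c_{23})p_3/n$. If $c_{12}>c_{23}$, then $x_{12}<x_{23}$, and (\ref{F}) gives
$$
\frac{(c_{12}-c_{23})p_3}n\le\frac{x_{12}-x_{23}(1-y_{23}^2)}{p_2}\le y_{23}\,\frac{p_2-p_3}{p_2}\le y_{23}.
$$
So in every case $m_1\Delta\ge2y_{12}+4y_{13}+y_{23}\ge5\Delta/x_{\max}$. Finally, $m_1<1+\frac2n\le\frac32$.

\smallskip\noindent
\emph{Step 3. We have $0<c_{ij}<1$ and $|y_{ij}|<1$ for all $i\ne j$.}

Otherwise $\rho_{\max}\ge1$. Then $x_{\max}<4$ by (\ref{rho}), and $|y|\ge1$ on the longest side by (\ref{F}). If this side is $x_{23}$, then also $y_{13}\ge y_{23}\ge1$. So in every case $c_{12}\le0$ or $c_{13}\le0$. Hence $m_1<1+\frac1n\le\frac54$, which contradicts Step 2.

\smallskip\noindent
\emph{Step 4. Estimates for $p_3$, $x_{\min}$ and $y_{ij}$.}

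By (\ref{H}),
$$
p_3=2(n+1)-\sum_{j=1,2}\Big(2y_{j3}+\frac{c_{j3}p_3}n\Big).
$$
Suppose that $p_3<1.3n$. A summand with $y_{j3}\le0.55$ is less than $2.4$. By (\ref{F}), a summand with $y_{j3}>0.55$ is less than $y_{j3}+1/y_{j3}<2.4$. So $p_3>2n-2.8\ge1.3n$, which is absurd. Hence $p_3\ge1.3n$.

For the shortest side, (\ref{F}) and (\ref{rho}) give
\begin{equation}\label{xmin}
x_{\min}\ge\Big(1-\frac1{x_{\max}}\Big)\frac{p_3^2}n .
\end{equation}
Since $p_3^2/n\ge6.76$ and $x_{\max}>10/3$, we obtain $x_{\min}>4.7$. A second application gives $x_{\min}>5.3$. So all $c_{ij}>0.62$ by (\ref{rho}).

Now $n/p_3<0.77$, and (\ref{H}) gives $n/p_1>(n+1.24)/(2n+6)>0.37$. By (\ref{F}), $y_{ij}/(1-y_{ij}^2)<0.40/0.62<2/3$ for $i<j$, that is, $y_{ij}<1/2$. With this bound, (\ref{H}) and (\ref{xmin}) improve to
$$
p_3>\frac{2n^2}{n+2}\ge\frac{4n}3,\qquad x_{\min}>1.44\,n .
$$

\smallskip\noindent
\emph{Step 5. The contradiction.}

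The left side of (\ref{diff}) also equals $(1+c_{13}/n)\Delta+(c_{12}p_1-c_{23}p_3)/n$. If $c_{12}\ge c_{23}$, the last term is nonnegative. Otherwise $x_{12}>x_{23}$, and by (\ref{F}) this term is
$$
\frac{x_{12}(1-y_{12}^2)-x_{23}(1-y_{23}^2)}{p_2}\ge-y_{12}\,\frac{p_1-p_2}{p_2}\ge-\frac{3\Delta}{8n}.
$$
The right side of (\ref{diff}) is at most $6\Delta/x_{\min}$. Hence
$$
1+\frac{0.62-0.375}n<\frac6{1.44\,n},
$$
which is false for $n\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
By Proposition \ref{scalar} we have $P=pI$. So $K$ preserves $P$, and Proposition \ref{sym} gives $Y=tpI$ for some $t>0$. Equations (\ref{F}) and (\ref{H}) reduce to $p=nt+1/t$ and
$$
(n+2)t^2-2(n+1)t+1=0 .
$$
The two roots give Jensen's metrics. They are the only critical points of the scalar curvature, normalized to unit volume, as a function of $t$. By Rolle's theorem the two critical values differ, so the metrics are not homothetic.
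\end{proof}

Three spaces in these two series are not classified here: $V_3\bb R^5$, $V_3\bb R^6$ and $\SU(3)$. For $V_3\bb R^6$ the reduction to (\ref{F}) and (\ref{H}) is valid, but the estimates in Proposition \ref{scalar} are too weak. We conjecture that this space also admits only Jensen's two metrics.

\end{document}
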